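\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\by}{\bm{y}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bI}{\bm{I}}
\newcommand{\cE}{\mathcal{E}}

\title{Exact and efficient inference about the HIV reservoir from dilution assays and deep viral sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Progress toward an HIV cure is judged by the size of the latent reservoir, reported in infectious units per million cells (IUPM). The IUPM is estimated from dilution assays with a few dozen wells, and deep sequencing of some positive wells sharpens the estimate. Sequencing also introduces a nuisance parameter for each of an unknown number of viral lineages. Lotspeich et al.\ (2024) left open the problem of finding a computationally feasible exact confidence interval and goodness-of-fit p-value for such data. Both are constructed here. They follow from a representation theorem: the assay is exactly a mixture of one-parameter experiments in the IUPM, indexed by a latent schedule of lineages that is independent of which wells test positive. Coverage is guaranteed for any numbers of wells, lineages, and dilution levels, and for any rule that uses the dilution assay results to select wells for sequencing. The computation is polynomial in the numbers of wells and detected lineages. Exact intervals are also shown to attain the information bound asymptotically, uniformly in the number and frequencies of the lineages. In published data from the University of North Carolina HIV Cure Center, an exact test rejects the standard model for at least two of 17 participants.
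\end{abstract}

\section{Introduction}\label{s:intro}

Antiretroviral therapy suppresses HIV but leaves behind a reservoir of latently infected cells, and a strategy for cure must be judged by its effect on that reservoir. The usual measure of reservoir size is the number of infectious units per million cells (IUPM). In the quantitative viral outgrowth assay (QVOA), known numbers of cells are cultured in replicate wells at several dilution levels, and each well is scored as positive or negative. Cells are scarce, so an assay has only a few dozen wells and small-sample methods matter. Myers et al.\ (1994) gave an exact confidence interval and a goodness-of-fit p-value (PGOF) for these data, and Trumble et al.\ (2017) implemented both.

The Ultra Deep Sequencing Assay (UDSA) goes further by listing the distinct viral lineages (DVLs) in some of the positive wells. Lee et al.\ (2017) and Poon et al.\ (2018) used such data for likelihood and Bayesian estimation, respectively. Lotspeich et al.\ (2024) developed the maximum likelihood estimator (MLE) for partial sequencing and multiple dilution levels, with a bias correction and a Wald interval. That interval is justified when the number of wells grows and the number of DVLs stays fixed. In their data, however, as many as 65 DVLs were found in 32 sequenced wells.

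Lotspeich et al.\ (2024, Section 6) posed the problem of finding an exact interval and PGOF that can be computed from combined QVOA and UDSA data. There are three obstacles. The sample space grows exponentially with the number of DVLs. A hypothesis about the IUPM leaves the frequencies of all DVLs free, including those never detected. Finally, whether a well is sequenced depends on its outcome.

Several lines of earlier work bear on this problem. With complete sequencing at one dilution level, the IUPM is a function of a product of binomial probabilities. Exact limits for such products have been studied since Buehler (1957); see also Harris and Soms (1980). General exact constructions maximize over the nuisance parameters (Berger and Boos, 1994), whose number here is unknown. Fay et al.\ (2013) obtained limits for a survival probability from products of beta variables and proved coverage under progressive Type II censoring. The interval in Section~\ref{s:match} has the same form. The closest work in technique is that of Vlassis and Thomas (2026), who proved the validity of Gaffke's test for nonnegative means. Ming et al.\ (2026) showed that the resulting interval for a bounded mean is asymptotically efficient. Vlassis and Thomas dominate a product of two-point distributions by a mixture of distributions on monotone chains, using log-concavity to show that the mixing weights are nonnegative. Lemma~\ref{l:merge} below adapts that idea. Their theorem does not itself give an interval for the IUPM, which is not the mean of any function of the assay data. The device of maximizing a conditional p-value over latent values compatible with the data, used in Section~\ref{s:combine}, is developed for Poisson counting experiments by Wang and Liu (2026).

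This paper solves the problem posed by Lotspeich et al.\ (2024). It is shown that all the DVL frequencies can be absorbed into a latent schedule that is independent of the QVOA results. Given the schedule, the IUPM is the only parameter, and the required tail probabilities can be computed or bounded without knowing the schedule. This yields exact intervals and an exact PGOF. The intervals are then shown to have the shortest possible length to first order, however many DVLs there are. Section~\ref{s:methods} gives the representation and the exact procedures, and Section~\ref{s:eff} establishes efficiency. Published assay data are revisited in Section~\ref{s:data}, and Section~\ref{s:disc} discusses limitations. Proofs are in the Appendix.

\section{Methods}\label{s:methods}

Sections~\ref{s:schedule} and~\ref{s:cond} concern one dilution level at a time. The levels are combined in Sections~\ref{s:combine}--\ref{s:gof}.

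\subsection{Model and data}

At dilution level $d\in\{1,\dots,D\}$ there are $M_d$ wells, each with $u_d$ million cells. The source population contains $n$ DVLs, detected or not, where $n$ is finite but unknown. DVL $i$ has IUPM $\tau_i>0$, and the target is $T=\sum_{i=1}^n\tau_i$. As in Lotspeich et al.\ (2024), it is assumed that:
\begin{enumerate}
\item[(A1)] DVL $i$ is present in a well at level $d$ with probability $1-\exp(-u_d\tau_i)$, independently over DVLs and wells;
\item[(A2)] the QVOA reports without error whether a well contains any DVL, and the UDSA reports without error which DVLs it contains; and
\item[(A3)] the positive wells to be sequenced are selected using only the QVOA results and, possibly, external randomization.
\end{enumerate}
At level $d$, let $M_{P,d}$ be the number of positive wells and $m_d$ the number sequenced. Let $Y_{id}$ be the number of sequenced wells that contain DVL $i$, and put $\bY_d=(Y_{1d},\dots,Y_{nd})$. Then $M_{P,d}$ is binomial with success probability $\pi_d(T)$, where $\pi_d(t)=1-\exp(-u_dt)$. When one level is considered, the subscript $d$ is dropped, $\lambda_i=u\tau_i$, and $\Lambda=uT$. None of the procedures below requires knowledge of $n$.

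A p-value $p$ is called \emph{valid} if $\Pr(p\le\alpha)\le\alpha$ for all $\alpha$ under the null hypothesis. An interval is called \emph{exact} if its coverage is never below the nominal level. The standard normal distribution function is $\Phi$, and $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. The symbols $\cE$, with or without subscripts, denote independent unit exponential variables that are independent of the data.

\subsection{A latent schedule of viral lineages}\label{s:schedule}

A \emph{schedule} is an infinite sequence $\bI=(I_1,I_2,\dots)$ of labels from $\{1,\dots,n\}$. Let $\by(k)$ be the vector that counts how often each label occurs among $I_1,\dots,I_k$. The schedule \emph{passes through} $\by$ if $\by(|\by|)=\by$, where $|\by|=\sum_iy_i$.

A schedule defines a \emph{filling process} on $N$ wells, all empty at time zero. During step $k$, each well that does not yet contain DVL $I_k$ acquires it at rate one, independently of the other wells. The first acquisition ends the step. If every well already contains $I_k$, the step never ends.

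\begin{theorem}\label{t:rep}
For every $(\lambda_1,\dots,\lambda_n)$ there is a random schedule $\bI$ such that, for every $N\ge1$, the filling process on $N$ wells has the following properties at time $\Lambda=\sum_i\lambda_i$.
\begin{enumerate}
\item[(a)] DVL $i$ is present in each well with probability $1-\exp(-\lambda_i)$, independently over DVLs and wells.
\item[(b)] The set of nonempty wells is independent of $\bI$.
\end{enumerate}
\end{theorem}

Part (a) says that the individual rates matter only through the distribution of the schedule. Part (b) holds because an empty well is exposed at rate one whichever DVL is scheduled, and it resolves the missing data problem. By (A3), given the QVOA results and the selection, the sequenced wells are independent wells conditioned on being positive. By (b), this conditioning does not change the distribution of the schedule. The observed data may therefore be generated in two stages.

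\emph{Stage 1.} Generate the QVOA results and the selection of wells at all levels.

\emph{Stage 2.} Independently at each level, draw a schedule that is independent of Stage 1. Run the filling process on the $m$ selected wells until time $\Lambda$, conditionally on no well remaining empty.

\noindent Statements that condition on the schedules refer to this construction.

\subsection{Exact inference from the sequenced wells}\label{s:cond}

For a count vector $\by$ with all $y_i\le N$, let
\[
S_N(\by)=\sum_{i=1}^n\sum_{k=0}^{y_i-1}\frac{\cE_{ik}}{N-k}.
\]
Independently of $S_N(\by)$, place each DVL $i$ in a uniformly chosen set of $y_i$ out of $N$ wells, independently over $i$. Let $C_N(\by)$ be the number of wells left empty. For $x>0$, define
\begin{equation}\label{e:F}
F_m(\by;x)=\frac{\E\left(\one\{S_m(\by)\le x\}\,\left[1-\exp\{S_m(\by)-x\}\right]^{C_m(\by)}\right)}{(1-e^{-x})^m},
\end{equation}
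with $F_m(\by;x)=0$ if some $y_i>m$. Let $\by^*$ be $\by$ with one added to a largest entry, and put
\[
p^+(x)=F_m(\bY;x),\qquad p^-(x)=1-F_m(\bY^*;x).
\]
Both equal one when $m=0$.

\begin{theorem}\label{t:cond}
The function $p^+$ is nondecreasing and $p^-$ is nonincreasing. Under (A1)--(A3), conditionally on Stage 1 and the schedules, $p^+(x)$ is a valid p-value for $\Lambda\le x$ and $p^-(x)$ is a valid p-value for $\Lambda\ge x$.
\end{theorem}

A single added count thus allows for all DVLs, including any number that went undetected.

To evaluate \eqref{e:F}, take any schedule through $\by$, and let $\xi_j$ be the number of times $I_{j+1}$ occurs among $I_1,\dots,I_j$. Consider the Markov chain that records the number $j$ of completed steps, up to $|\by|$, and the number $r$ of empty wells. It starts at $(0,m)$. For $j<|\by|$, it moves from $(j,r)$ to $(j+1,r-1)$ at rate $r$ and to $(j+1,r)$ at rate $m-\xi_j-r$. For $j=|\by|$, it moves to $(j,r-1)$ at rate $r$. The numerator of \eqref{e:F} is the probability of being at $(|\by|,0)$ at time $x$. The chain has $(|\by|+1)(m+1)$ states and total jump rate at most $m$. Uniformization therefore gives $F_m(\by;x)$ to within $\eta$ using
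\[
O\left[\,|\by|\,m\left\{1+mx-m\log(1-e^{-x})+\log(1/\eta)\right\}\right]
\]
arithmetic operations on nonnegative numbers.

\subsection{Incorporating the QVOA and multiple dilution levels}\label{s:combine}

Fix in advance constants $c>0$ and $\delta>0$, a finite grid of positive values of the IUPM, and numbers $N_d\ge0$. The natural choice is $N_d=q_dM_d$, where $q_d$ is the planned fraction of positive wells to be sequenced. Coverage is guaranteed for all such choices. At a hypothesized IUPM $t$, the QVOA score and the truncated normal scores of the UDSA are
\[
s(t)=\sum_{d=1}^Du_d\left\{\frac{M_{P,d}}{\pi_d(t)}-M_d\right\},\qquad
g_d^\pm(t)=\max\left[\Phi^{-1}\{1-p_d^\pm(u_dt)\},\,-c\right].
\]
The efficient weight for $g_d^\pm(t)$ is
\begin{equation}\label{e:b}
u_d\left[N_d\left\{\frac1v-\frac1{\exp(u_dt)-1}\right\}\right]^{1/2},
\end{equation}
evaluated at the unknown $v=\sum_i\{\exp(u_d\tau_i)-1\}$. Simply substituting an estimate of $v$ would forfeit the guarantee of coverage. Instead, $v$ is estimated from the schedule, on which it is legitimate to condition. Although the schedule is latent, the data confine this estimate to a short interval.

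Specifically, for real $N>\max_iy_i$ let
\[
L_N(\by)=-\sum_i\log(1-y_i/N),\qquad v_N(\by)=\sum_i\frac{y_i}{N-y_i},
\]
and write $\widehat L_d=L_{N_d}(\bY_d)$ and $\widehat v_d=v_{N_d}(\bY_d)$. Let $V_d(t)$ be the set of $v\in[u_dt,\exp(u_dt)-1]$ that lie between
\[
\widehat v_d+u_dt-\widehat L_d\qquad\text{and}\qquad\widehat v_d+\exp(u_dt)-\exp(\widehat L_d),
\]
endpoints included. If $\max_iY_{id}\ge N_d$, take $V_d(t)=[u_dt,\exp(u_dt)-1]$. Let $B_d(t)$ be the finite set of values of \eqref{e:b} over $v\in V_d(t)$, after rounding down to a multiple of $\delta$. Define
\begin{equation}\label{e:P}
P^\pm(t)=\max_{b_1\in B_1(t),\dots,b_D\in B_D(t)}
\Pr\left\{\pm\widetilde s(t)+\sum_db_d\max(G_d,-c)\ \ge\ \pm s(t)+\sum_db_d\,g_d^\pm(t)\right\}.
\end{equation}
In \eqref{e:P} the data are held fixed, $\widetilde s(t)$ is the score from a new QVOA with IUPM $t$, and the $G_d$ are standard normal, all independent.

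Let $T_L$ be the largest grid point such that $P^+\le\alpha/2$ at that point and at all smaller grid points, with $T_L=0$ if there is none. Let $T_U$ be the smallest grid point such that $P^-\le\alpha/2$ at that point and at all larger grid points, with $T_U=\infty$ if there is none.

\begin{theorem}\label{t:ci}
Under (A1)--(A3), $P^+(t)$ is valid for $T\le t$ and $P^-(t)$ is valid for $T\ge t$. Consequently, for every design, every $n$, and every $(\tau_1,\dots,\tau_n)$,
\[
\Pr(T_L\ge T)\le\alpha/2,\qquad\Pr(T_U\le T)\le\alpha/2.
\]
\end{theorem}

The interval $(T_L,T_U)$ uses every well and involves no randomization or sample splitting. When only one $N_d$ is positive, each probability in \eqref{e:P} is a weighted sum of normal tail areas over the $\prod_d(M_d+1)$ QVOA outcomes. These are the outcomes already enumerated by Myers et al.\ (1994). In general, the normal tail area is replaced by that of a convolution of at most $D$ censored normal distributions. For fixed $D$, the work at each grid point is polynomial in the numbers of wells and detected DVLs.

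\subsection{Complete sequencing and matching lineages across levels}\label{s:match}

A simpler interval is available when the wells to be sequenced, if positive, are designated in advance. It can also exploit the appearance of the same DVL at several levels, which \eqref{e:P} does not.

Suppose that at level $d$ a set of $N_d$ wells, chosen independently of the assay results, is completely observed. For $i\ge1$, let $X_{id}$ be the number of these wells that contain DVL $i$, and put $N_{id}=N_d$. Let $X_{0d}$ be the number of positives among $N_{0d}$ other wells. Choose weights $w_{id}\ge0$, equal to zero when $N_{id}=0$, such that
\[
\sum_d(w_{0d}+w_{id})=1\qquad\text{for every }i\ge1.
\]
The weights may be computed from separate pilot wells. All DVLs not seen in the pilot receive the same weights. Define
\[
S=\sum_{i\ge0}\sum_d\sum_{k=0}^{X_{id}-1}\frac{w_{id}\,\cE_{idk}}{u_d(N_{id}-k)},\qquad
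a=\max_{i,d:\,w_{id}>0}\frac{w_{id}}{u_d(N_{id}-X_{id})},
\]
where the maximum always includes a hypothetical undetected DVL. The distribution of $S$ is computed with the data held fixed. Let $T_L'$ be the $\alpha/2$ quantile of $S$. Let $T_U'$ be the $1-\alpha/2$ quantile of $S+a\cE$, with $T_U'=\infty$ if $a=\infty$.

\begin{theorem}\label{t:beta}
Under (A1) and (A2), $\Pr(T_L'\ge T)\le\alpha/2$ and $\Pr(T_U'\le T)\le\alpha/2$. For every data set with $a<\infty$, the two limits are within $\kappa_\alpha a$ of $\E(S)\mp z_{\alpha/2}\{\var(S)\}^{1/2}$, where $\kappa_\alpha$ depends only on $\alpha$.
\end{theorem}

With one level and all positive wells sequenced, the weights for the DVLs equal one. Then $\exp(-uS)$ is a product of independent $\mathrm{Beta}(M-Y_i+1,Y_i)$ variables, one for each detected DVL. If a single DVL is detected, the interval is that of Clopper and Pearson (1934), transformed to the IUPM scale. The upper limit is finite even when every well is positive, provided that no one DVL is present in all of them.

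\subsection{Goodness of fit}\label{s:gof}

Under the model, the QVOA and the UDSA at all levels must agree on a common IUPM. For each $t>0$ and each level, form the two-sided p-values
\[
\min\{1,\,2\Pr(R_d\ge M_{P,d}),\,2\Pr(R_d\le M_{P,d})\}\quad\text{and}\quad\min\{1,\,2p_d^+(u_dt),\,2p_d^-(u_dt)\},
\]
where $R_d$ is binomial with parameters $M_d$ and $\pi_d(t)$. Let $Q(t)$ be the product of these $2D$ numbers. Fisher's combination method leads to
\[
\mathrm{PGOF}=\sup_{t>0}\Pr\{\chi^2_{4D}\ge-2\log Q(t)\}.
\]
The supremum is over one scalar. Each one-sided p-value is monotone in $t$, so it can be bounded on each cell of a grid by its value at an endpoint, or by one in the two end cells. This gives an upper bound on the PGOF in finitely many evaluations, and the bound is valid whenever the PGOF is.

\begin{theorem}\label{t:gof}
\begin{enumerate}
\item[(a)] Under (A1)--(A3), the PGOF is valid. At a level where every positive well is sequenced, so is $\Pr\{C_M(\bY)\ge M-M_P\}$, computed with the data held fixed.
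\item[(b)] Suppose instead that the wells at some level are independent draws from a fixed distribution with arbitrary dependence among $n$ DVLs. Let DVL $i$ be present with probability $p_i$, and let a well be positive with probability $\pi\in(0,1)$, where $1-\pi\ne\prod_i(1-p_i)$. If a fraction $q>0$ of the positive wells is sequenced at random, then $\mathrm{PGOF}\to0$ in probability as the number of wells at that level grows.
\end{enumerate}
\end{theorem}

The distribution of $C_M(\bY)$ is found by adding the detected DVLs one at a time. Each fills a hypergeometric number of the wells that are still empty.

\section{Efficiency}\label{s:eff}

The exact intervals are now compared with the information bound, under the sampling scheme of Lotspeich et al.\ (2024). In this section $M=\sum_dM_d$, and the following is assumed in addition to (A1) and (A2).
\begin{enumerate}
\item[(A4)] $M\to\infty$, with $D$ and the $u_d$ fixed and each $M_d/M$ bounded away from zero. At level $d$, a simple random sample of the positive wells is sequenced, of size $q_dM_{P,d}$ rounded to the nearest integer. The $q_d\in[0,1]$ are fixed and not all zero. The number of DVLs and their rates may change arbitrarily with $M$, subject to $\epsilon\le T\le1/\epsilon$ for a fixed $\epsilon>0$.
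\end{enumerate}
Since the sequence of rates is arbitrary, limits under (A4) are uniform in the number and frequencies of the DVLs. Put
\begin{equation}\label{e:J}
J_{id}=\frac{q_dM_du_d^2}{\exp(u_d\tau_i)-1}\quad(i\ge1),\qquad
J_{0d}=\frac{(1-q_d)M_du_d^2}{\exp(u_dT)-1},\qquad J_i=\sum_dJ_{id}.
\end{equation}
Apart from rounding, the Fisher information matrix is $\mathrm{diag}(J_1,\dots,J_n)$ plus $J_0$ times a matrix of ones (Lotspeich et al., 2024, Web Appendices B and D). The information bound for $T$ is therefore
\[
\sigma^2=\Big\{J_0+\Big(\sum_{i=1}^nJ_i^{-1}\Big)^{-1}\Big\}^{-1},
\]
which is of order $1/M$ under (A4).

For fixed rates, the Wald interval has length asymptotic to $2z_{\alpha/2}\sigma$, and no exact interval can do better. Indeed, suppose that an exact interval had length at most $2z\sigma$ with probability tending to one, where $z<z_{\alpha/2}$. By contiguity, its midpoint would be within $z\sigma$ of the IUPM with probability at least $1-\alpha-o(1)$ under every local alternative. The local asymptotic minimax theorem (H\'ajek, 1972) limits the worst-case value of this probability to $2\Phi(z)-1<1-\alpha$.

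\subsection{Sequencing at a single dilution level}

Every subject studied by Lotspeich et al.\ (2024) had the QVOA at several levels and the UDSA at one. For this design, the interval of Section~\ref{s:combine} attains the bound.

\begin{theorem}\label{t:eff1}
Suppose that only one $q_d$ is positive and that $\max_i\tau_i\le(1-\epsilon)T$. Take $N_d=q_dM_d$, any fixed $\delta$, any $c\to\infty$, and the grid $\{1/M,2/M,\dots,M\}$. Then
\[
\frac{T_U-T_L}{2z_{\alpha/2}\sigma}\to1\quad\text{in probability},
\]
and each one-sided error probability tends to $\alpha/2$.
\end{theorem}

The condition on $\max_i\tau_i$ excludes only reservoirs that consist almost entirely of one DVL. It is not needed for coverage or for the next result.

\subsection{Sequencing at multiple dilution levels}

For general $q_1,\dots,q_D$, the bound is attained by the following use of Theorem~\ref{t:beta}.
\begin{enumerate}
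\item[(i)] At each level, put the wells in a uniformly random order, subject to the sequenced positive wells preceding the unsequenced positive wells. Let $A_d$ consist of the first $\max(0,\lfloor q_dM_d-M_d^{2/3}\rfloor)$ wells. If some $A_d$ contains an unsequenced positive well, report $(0,\infty)$.
\item[(ii)] At one prespecified level with $q_d>0$, use the first $\lfloor|A_d|^{1/2}\rfloor$ wells of $A_d$ as a pilot. Compute the MLEs of the $\tau_i$ and of $T$ from the pilot.
\item[(iii)] Apply Theorem~\ref{t:beta}, with the rest of $A_d$ as the completely observed wells and the wells outside $A_d$ as the other wells. Use the weights
\begin{equation}\label{e:w}
w_{0d}=\sigma^2J_{0d},\qquad w_{id}=(1-\sigma^2J_0)\,J_{id}/J_i\quad(i\ge1).
\end{equation}
\end{enumerate}
In \eqref{e:w}, the quantities in \eqref{e:J} are evaluated at the pilot estimates, with $N_d$ and $N_{0d}$ in place of $q_dM_d$ and $(1-q_d)M_d$. The ratio $J_{id}/J_i$ is defined at $\tau_i=0$ by continuity. If the weights are undefined, any fixed admissible weights are used.

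\begin{theorem}\label{t:eff2}
The interval from steps (i)--(iii) is exact for every $M$. Its length divided by $2z_{\alpha/2}\sigma$ tends to one in probability, and each one-sided error probability tends to $\alpha/2$.
\end{theorem}

\section{HIV Application}\label{s:data}

Lotspeich et al.\ (2024, Web Table S4) summarize assays on 17 people from the University of North Carolina HIV Cure Center. The largest belongs to Subject C12, who had 65 DVLs in the 32 positive wells out of 36 at the sequenced level. Direct enumeration at that level would involve $37^{65}$ outcomes. The Markov chain of Section~\ref{s:cond} has fewer than $70{,}000$ states, whatever the DVL counts.

For two other subjects, the published summaries suffice to decide the fit of the model. Suppose that all $M_P$ positive wells out of $M$ are sequenced and that $n_0$ DVLs are detected. Given $\bY$, each detected DVL is confined to a specified set of $M_P$ wells with probability at most $M_P/M$, independently of the others. Hence the second p-value in Theorem~\ref{t:gof}(a) satisfies
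\[
\Pr\{C_M(\bY)\ge M-M_P\}\le\binom{M}{M_P}\left(\frac{M_P}{M}\right)^{n_0}.
\]
Subject C1 had $(M,M_P,n_0)=(36,4,12)$, so the exact p-value is below $2.1\times10^{-7}$. Subject C7 had $(36,15,39)$, so the exact p-value is below $8.3\times10^{-6}$. Both remain below $0.001$ after a Bonferroni adjustment for 17 subjects.

In these two assays, the DVLs are concentrated in far fewer wells than independence allows. The overdispersion test of Lotspeich et al.\ (2024) retains independence between DVLs, and its statistic was zero for both subjects (their Web Table S7). The discrepancy matters, since sequencing raised the estimated IUPM from $0.05$ to $0.13$ for C1 and from $0.22$ to $0.63$ for C7 (their Web Table S5). The test does not identify the cause. Variation between wells and several sequence variants arising from one infected cell are both possible explanations. The remaining subjects were not tested here.

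\section{Discussion}\label{s:disc}

Exact confidence intervals and an exact PGOF have been obtained for dilution assays with partial deep sequencing. The latent schedule removes the nuisance parameters, accounts for the outcome-dependent sequencing, and permits data-dependent weights. In large assays, guaranteed coverage costs nothing to first order.

The results apply beyond HIV. The distribution of the sequenced wells is the conditional Poisson model for the multiplicity of malaria infection (Hill and Babiker, 1995; Hashemi and Schneider, 2021). Inverting the p-values of Theorem~\ref{t:cond} gives an exact interval for the Poisson parameter of that model with any number of alleles.

There are several limitations. The intervals do not order outcomes by the likelihood ratio, as Myers et al.\ (1994) did. Their optimality is asymptotic, and their length in small assays, including its dependence on $c$ and $\delta$, has not been studied by simulation. The procedure of Theorem~\ref{t:eff2} is randomized and sets wells aside, so it is intended for large assays. Coverage relies on (A1) and (A2), and Section~\ref{s:data} shows that these assumptions should be checked. Exact inference with imperfect assays or dependent DVLs, and exact comparisons of reservoirs before and after treatment, are not addressed here.

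\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} \textbf{89}, 1012--1016.
\item Buehler, R. J. (1957). Confidence intervals for the product of two binomial parameters. \emph{Journal of the American Statistical Association} \textbf{52}, 482--493.
\item Clopper, C. J. and Pearson, E. S. (1934). The use of confidence or fiducial limits illustrated in the case of the binomial. \emph{Biometrika} \textbf{26}, 404--413.
\item Fay, M. P., Brittain, E. H., and Proschan, M. A. (2013). Pointwise confidence intervals for a survival distribution with small samples or heavy censoring. \emph{Biostatistics} \textbf{14}, 723--736.
\item H\'ajek, J. (1972). Local asymptotic minimax and admissibility in estimation. \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability} \textbf{1}, 175--194.
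\item Harris, B. and Soms, A. P. (1980). Bounds for optimal confidence limits for series systems. Technical Summary Report 2093, Mathematics Research Center, University of Wisconsin--Madison.
\item Hashemi, M. and Schneider, K. A. (2021). Bias-corrected maximum-likelihood estimation of multiplicity of infection and lineage frequencies. \emph{PLoS ONE} \textbf{16}, e0261889.
\item Hill, W. G. and Babiker, H. A. (1995). Estimation of numbers of malaria clones in blood samples. \emph{Proceedings of the Royal Society B} \textbf{262}, 249--257.
\item Lee, S.-K. et al.\ (2017). Quantification of the latent HIV-1 reservoir using ultra deep sequencing and Primer ID in a viral outgrowth assay. \emph{Journal of Acquired Immune Deficiency Syndromes} \textbf{74}, 221--228.
\item Lotspeich, S. C., Richardson, B. D., Baldoni, P. L., Enders, K. P., and Hudgens, M. G. (2024). Quantifying the HIV reservoir with dilution assays and deep viral sequencing. \emph{Biometrics} \textbf{80}, ujad018. arXiv:2302.00516.
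\item Ming, J., Ramdas, A., Shen, Y., Wang, R., and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
\item Myers, L. E., McQuay, L. J., and Hollinger, F. B. (1994). Dilution assay statistics. \emph{Journal of Clinical Microbiology} \textbf{32}, 732--739.
\item Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{Journal of Combinatorial Theory, Series A} \textbf{77}, 279--303.
\item Poon, A. F. Y. et al.\ (2018). Quantitation of the latent HIV-1 reservoir from the sequence diversity in viral outgrowth assays. \emph{Retrovirology} \textbf{15}, 47.
\item Trumble, I. M. et al.\ (2017). SLDAssay: A software package and web tool for analyzing limiting dilution assays. \emph{Journal of Immunological Methods} \textbf{450}, 10--16.
\item Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory of Probability and Its Applications} \textbf{27}, 734--743.
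\item Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.
\item Wang, X. and Liu, C. (2026). Exact finite-sample inference in a discrete Neyman--Scott problem via a latent sufficient statistic. arXiv:2612.08293.
\end{list}

\appendix

\section{Construction of the Schedule}

For real $\nu_0,\dots,\nu_k$, let $h[\nu_0,\dots,\nu_k]$ be the convolution of the functions $\exp(\nu_jt)$ on $t\ge0$. Three properties are used.
\begin{enumerate}
\item[(H1)] For $t>0$, $h[\nu_0,\dots,\nu_k](t)$ is positive, symmetric in the $\nu_j$, and increasing in each of them. Adding $r$ to every $\nu_j$ multiplies it by $e^{rt}$.
\item[(H2)] The functions $f_k=h[\nu_0,\dots,\nu_k]$ satisfy $f_k'=\nu_kf_k+f_{k-1}$ and $f_k(0)=0$ for $k\ge1$. In particular, $h[0,1,\dots,k](t)=(e^t-1)^k/k!$.
\item[(H3)] The ratio $f_{k+1}/f_k$ is nondecreasing on $(0,\infty)$.
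\end{enumerate}
The first two follow from the definition. For (H3), $f_k$ is a convolution of log-concave functions and hence log-concave, so $f_k(t-r)/f_k(t)$ is nondecreasing in $t>r$. Now use $f_{k+1}(t)/f_k(t)=\int_0^t\exp(\nu_{k+1}r)f_k(t-r)/f_k(t)\,dr$.

\begin{lemma}\label{l:merge}
Let $t_1,\dots,t_n>0$ have sum $t$, and let $\nu_{ik}$ be real numbers for $1\le i\le n$ and $k\ge0$. For a schedule $\bI$, put $\xi_k=\nu_{i,y_i(k)}$ with $i=I_{k+1}$. There is a random schedule such that, for every count vector $\by$ and $k=|\by|$,
\begin{equation}\label{e:merge}
\prod_{i=1}^nh[\nu_{i0},\dots,\nu_{iy_i}](t_i)=\E\big(\one\{\by(k)=\by\}\,h[\xi_0,\dots,\xi_k](t)\big).
\end{equation}
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Let $n=2$, and write $f_j=h[\nu_{10},\dots,\nu_{1j}]$ and $g_l=h[\nu_{20},\dots,\nu_{2l}]$. For $j,l\ge0$, put
\[
H(j,l)=\int_0^tf_j(s)g_l(t-s)\,ds,\qquad H_1(j,l)=\int_0^{t_1}f_j(s)g_l(t-s)\,ds.
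\]
Extend these by $H(j,-1)=f_j(t)$, $H_1(j,-1)=0$, and $H(-1,l)=H_1(-1,l)=g_l(t)$. Let $\psi=H_1/H$, so that $\psi(j,-1)=0$ and $\psi(-1,l)=1$.

For $j,l\ge0$, $\psi(j,l)$ is the probability of $(0,t_1)$ under the density proportional to $f_j(s)g_l(t-s)$ on $(0,t)$. By (H3), increasing $j$ multiplies this density by a nondecreasing function of $s$, and increasing $l$ multiplies it by a nonincreasing one. Hence $\psi$ is nonincreasing in $j$ and nondecreasing in $l$.

Draw a single uniform variable $U$ on $(0,1)$. When the current counts are $(j,l)$, let the next label be $1$ if $U\le\psi(j,l)$ and $2$ otherwise. Since $\psi(j,l-1)\le\psi(j,l)\le\psi(j-1,l)$, induction on $j+l$ shows that the schedule passes through $(j,l)$ exactly when
\[
\psi(j,l-1)<U\le\psi(j-1,l).
\]
On this event, $h[\xi_0,\dots,\xi_{j+l}](t)$ equals $H(j,l-1)$ if the next label is $1$, and $H(j-1,l)$ if it is $2$. The right side of \eqref{e:merge} is therefore
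\begin{align}
&\{\psi(j,l)-\psi(j,l-1)\}H(j,l-1)+\{\psi(j-1,l)-\psi(j,l)\}H(j-1,l)\notag\\
&\qquad=\psi(j,l)\{H(j,l-1)-H(j-1,l)\}+H_1(j-1,l)-H_1(j,l-1).\label{e:rhs}
\end{align}
By (H2),
\[
\frac{d}{ds}\{f_j(s)g_l(t-s)\}=(\nu_{1j}-\nu_{2l})f_j(s)g_l(t-s)+f_{j-1}(s)g_l(t-s)-f_j(s)g_{l-1}(t-s),
\]
where terms with index $-1$ are absent. Integrating over $(0,t)$ and over $(0,t_1)$ gives
\begin{align*}
0&=(\nu_{1j}-\nu_{2l})H(j,l)+H(j-1,l)-H(j,l-1),\\
f_j(t_1)g_l(t_2)&=(\nu_{1j}-\nu_{2l})H_1(j,l)+H_1(j-1,l)-H_1(j,l-1).
\end{align*}
When $j=0$ or $l=0$, the extended values of $H$ and $H_1$ supply the boundary terms. By the first equation, the first term of \eqref{e:rhs} is $(\nu_{1j}-\nu_{2l})H_1(j,l)$. By the second, \eqref{e:rhs} then equals $f_j(t_1)g_l(t_2)$, as required.

For $n>2$, draw a schedule for the first $n-1$ labels by induction, and let $(\xi_k')$ be its associated sequence. Conditionally on it, apply the case $n=2$ to the sequences $(\xi_k')$ and $(\nu_{nk})$, with times $t-t_n$ and $t_n$ and a new uniform variable. The result specifies where to insert the label $n$ into the first schedule. Taking the two expectations in turn gives \eqref{e:merge}.
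\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
Apply Lemma~\ref{l:merge} with $t_i=\lambda_i$ and $\nu_{ik}=k$, which do not involve $N$. Then $\xi_k$ is the number of wells that contain DVL $I_{k+1}$ after $k$ steps, so step $k+1$ ends at rate $N-\xi_k$.

Let $\bm z$ be an $n\times N$ binary matrix with row sums $\by$, and let $k=|\by|$. If the schedule passes through $\by$, there are $\prod_iy_i!$ sequences of acquisitions that produce $\bm z$. Each is the complete history up to time $\Lambda$ with probability $h[\xi_0-N,\dots,\xi_k-N](\Lambda)$. Thus, by (H1), the state $\bm Z$ at time $\Lambda$ satisfies
\begin{equation}\label{e:pz}
\Pr(\bm Z=\bm z\mid\bI)=\one\{\by(k)=\by\}\Big(\prod_iy_i!\Big)e^{-N\Lambda}\,h[\xi_0,\dots,\xi_k](\Lambda).
\end{equation}
By \eqref{e:merge} and (H2), the expectation of \eqref{e:pz} is
\[
e^{-N\Lambda}\prod_i(e^{\lambda_i}-1)^{y_i}=\prod_i(1-e^{-\lambda_i})^{y_i}(e^{-\lambda_i})^{N-y_i},
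\]
which proves (a). For (b), under any schedule and in any state, each empty well becomes nonempty at rate one. The set of empty wells is therefore a Markov chain whose distribution does not depend on the schedule. Its wells fill at independent unit exponential times.
\end{proof}

\section{Exact Coverage}

\begin{proof}[Proof of Theorem~\ref{t:cond}]
Assume $m\ge1$. Fix a schedule, and let $K$ be the number of steps completed on $m$ wells by time $x$. Write $\Pr_x$ for probabilities conditional on no well being empty at time $x$. Given Stage 1 and the schedules, $\bY=\by(K)$ with $K$ distributed according to $\Pr_\Lambda$. By \eqref{e:pz},
\begin{equation}\label{e:pk}
{\Pr}_x(K=k)=\gamma_k\,h[\xi_0,\dots,\xi_k](x)/(e^x-1)^m.
\end{equation}
Here $\gamma_k$ is $\prod_iy_i(k)!$ times the number of $n\times m$ binary matrices with row sums $\by(k)$ and no zero column. By (H3), this family has monotone likelihood ratio, so $\Pr_x(K\ge k)$ is nondecreasing in $x$.

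Let $\by=\by(k)$, and suppose that all $y_i\le m$. The rate of each step does not depend on which wells were chosen earlier. Hence the time needed for $k$ steps is distributed as $S_m(\by)$ and is independent of the wells chosen. The number of wells then empty is distributed as $C_m(\by)$, and these wells go on to fill independently at rate one. It follows that
\begin{equation}\label{e:tail}
{\Pr}_x(K\ge k)=F_m(\by;x)\quad\text{for every schedule through }\by.
\end{equation}
If some $y_i>m$, both sides are zero. This proves the monotonicity of $p^+$ and $p^-$. It also shows that $p^+(\Lambda)$ is the upper tail probability of $K$ at its observed value, which is valid.

Next, $\Pr_x(K\le k)=1-F_m(\by;x)+\Pr_x(K=k)$. In \eqref{e:pk}, only $\xi_k$ depends on the schedule after step $k$. By (H1), the probability is largest when $I_{k+1}$ is a label with the largest count in $\by$. For that continuation, $\Pr_x(K\le k)=1-F_m(\by^*;x)$ by \eqref{e:tail}. Thus $p^-(\Lambda)$ is at least the lower tail probability of $K$ at its observed value, and is valid. Monotonicity extends both conclusions to the one-sided hypotheses.
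\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ci}]
Fix $t$ and a level with $N_d>0$. Join the points $\by(0),\by(1),\dots$ of its schedule by line segments. Along this curve, $L=L_{N_d}$ increases continuously from zero and tends to infinity as the largest coordinate approaches $N_d$. Let $v_d^\circ$ be the value of $v=v_{N_d}$ at the point where $L=u_dt$.

In the coordinates $\ell_i=-\log(1-y_i/N_d)$, one has $L=\sum_i\ell_i$ and $v=\sum_i(e^{\ell_i}-1)$. Every $\ell_i$ is nondecreasing along the curve, so
\[
1\le dv/dL\le e^L.
\]
Integrating from the origin gives $u_dt\le v_d^\circ\le\exp(u_dt)-1$. The observed $\bY_d$ is also on the curve. If $\max_iY_{id}<N_d$, integrating from $\bY_d$ shows that $v_d^\circ-\widehat v_d$ lies between $u_dt-\widehat L_d$ and $\exp(u_dt)-\exp(\widehat L_d)$. In all cases, therefore, $v_d^\circ\in V_d(t)$. Let $b_d^\circ$ be the corresponding rounded weight, with $b_d^\circ=0$ if $N_d=0$. Then $b_d^\circ$ is determined by the schedule and belongs to $B_d(t)$.

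Suppose that $T\le t$, and condition on the schedules. Given Stage 1 as well, the $g_d^+(t)$ are independent. By Theorem~\ref{t:cond}, each is stochastically no larger than $\max(G_d,-c)$. Stage 1 is independent of the schedules, and $s(t)$ is increasing in each $M_{P,d}$, so $s(t)$ is stochastically no larger than $\widetilde s(t)$. Hence $s(t)+\sum_db_d^\circ g_d^+(t)$ is stochastically no larger than $\widetilde s(t)+\sum_db_d^\circ\max(G_d,-c)$. The probability in \eqref{e:P} at the weights $b_d^\circ$ is therefore a valid p-value, and $P^+(t)$ is at least as large. The argument for $P^-(t)$ is the same.

Finally, $T_L\ge T$ implies that $P^+\le\alpha/2$ at the smallest grid point not below $T$. This event has probability at most $\alpha/2$. The upper limit is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beta}]
Condition on the weights, put $\tau_0=T$, and discard pairs $(i,d)$ with $w_{id}=0$. The $X_{id}$ are independent. Each is distributed as the state, at time $w_{id}\tau_i$, of a pure birth process with rates $u_d\max(N_{id}-k,0)/w_{id}$ for $k\ge0$. These times sum to $T$.

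A pure birth process with rates $r_0,r_1,\dots$ is in state $k$ at time $t$ with probability $r_0\cdots r_{k-1}h[-r_0,\dots,-r_k](t)$. Apply Lemma~\ref{l:merge} with the pairs $(i,d)$ as labels and the negatives of the rates as the numbers $\nu$. Multiply both sides of \eqref{e:merge} by the product of the rates of the completed births. This shows that $(X_{id})$ is distributed as $\by(K)$ where, given the schedule, $K$ is the state at time $T$ of one pure birth process with rates $-\xi_0,-\xi_1,\dots$.

If $\by(k)$ is the observed array, the time needed for $k$ births is distributed as $S$, and the next holding time has mean at most $a$. Thus
\[
\Pr(K\ge k\mid\bI)=\Pr(S\le T),\qquad\Pr(K\le k\mid\bI)\le\Pr(S+a\cE>T).
\]
The right sides are therefore valid p-values. The events $T_L'\ge T$ and $T_U'\le T$ imply that the first and second, respectively, are at most $\alpha/2$.

For the last assertion, let $\varsigma^2=\var(S)$. Every coefficient in $S$ is at most $a$. By the Berry--Esseen theorem, the distribution function of the standardized $S$ is within $\kappa a/\varsigma$ of $\Phi$, for an absolute constant $\kappa$. If $\kappa a/\varsigma\le\alpha/4$, then the $\alpha/2$ and $1-\alpha/2$ quantiles are within a constant multiple of $a$ of their normal approximations, since $\Phi^{-1}$ is Lipschitz on $[\alpha/4,1-\alpha/4]$. Otherwise $\varsigma<4\kappa a/\alpha$, and Chebyshev's inequality gives the same conclusion. The argument also applies to $S+a\cE$, whose mean and standard deviation are within $a$ of those of $S$.
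\end{proof}

\section{Goodness of Fit}

Two facts are needed here and in Appendix~\ref{a:eff}. First, run the filling process on $N\ge m$ wells with a schedule through $\by$. Identify $S_N(\by)$ with the time at which $\by$ is reached, and let $W$ be the number of empty wells at time $x$. Then $W$ is binomial with parameters $N$ and $e^{-x}$. By \eqref{e:pz}, given $W=N-m$, the number of completed steps has distribution \eqref{e:pk}. Hence
\begin{equation}\label{e:embed}
F_m(\by;x)=\Pr\{S_N(\by)\le x\mid W=N-m\}.
\end{equation}
Second, suppose that $L_N(\by)$ is bounded. Then the $y_i/N$ are bounded away from one, and $L_N(\by)\le v_N(\by)\le\exp\{L_N(\by)\}-1$. Comparing sums with integrals gives, uniformly in $n$,
\begin{equation}\label{e:mom}
\E\{S_N(\by)\}=L_N(\by)+O(N^{-1}),\qquad\var\{S_N(\by)\}=v_N(\by)/N+O(N^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gof}]
(a) At $t=T$, the $D$ QVOA p-values are independent and valid. Given Stage 1, the $D$ UDSA p-values are independent and valid by Theorem~\ref{t:cond}. Thus $-2\log Q(T)$ is stochastically no larger than $\chi^2_{4D}$, and taking a supremum can only increase the p-value. For the second statement, given the complete counts, the sets of wells occupied by the DVLs are independent and uniform. The number of negative wells is then distributed as $C_M(\bY)$.

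(b) Let $\Lambda_0=-\log(1-\pi)$ and $L_0=-\sum_i\log(1-p_i)$. For any $\eta>0$, the QVOA p-value at this level tends to zero in probability, uniformly over $|ut-\Lambda_0|\ge\eta$.

Suppose that $L_0>\Lambda_0$. Put $x=\Lambda_0+\eta$, and let $N$ be the integer nearest to $m/(1-e^{-x})$. Then $Y_i/N\to p_i(1-e^{-x})/\pi$ in probability. For small $\eta$, $L_N(\bY)$ therefore converges to a finite limit greater than $x$. By \eqref{e:mom} and Chebyshev's inequality, $\Pr\{S_N(\bY)\le x\}=O_p(N^{-1})$, whereas $\Pr(W=N-m)$ is of order $N^{-1/2}$. By \eqref{e:embed}, $p^+(x)\to0$, and by monotonicity $p^+(ut)\to0$ uniformly over $ut\le x$.

If $L_0<\Lambda_0$, the same argument with $x=\Lambda_0-\eta$ gives $p^-(ut)\to0$ uniformly over $ut\ge x$. In either case $\sup_tQ(t)\to0$ in probability.
\end{proof}

\section{Efficiency}\label{a:eff}

The following local limit theorem, due to Platonov, is given in Pitman (1997). If $X$ is a sum of independent Bernoulli variables with mean $\mu$ and standard deviation $\varsigma>0$, then
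\begin{equation}\label{e:llt}
\sup_j\left|\varsigma\Pr(X=j)-\phi\{(j-\mu)/\varsigma\}\right|\le\kappa/\varsigma,
\end{equation}
where $\phi$ is the standard normal density and $\kappa$ is an absolute constant.

\begin{lemma}\label{l:normal}
Let $m\to\infty$, and let $n$, $\by$, and $x$ vary with $m$, with $x$ in a compact subset of $(0,\infty)$. Put
\[
N=\frac{m}{1-e^{-x}},\qquad v=v_N(\by),\qquad v_0=e^x-1,\qquad\Delta=N^{1/2}\{L_N(\by)-x\}.
\]
If $\Delta$ is bounded and $v_0-v$ is bounded below by a positive constant, then
\[
F_m(\by;x)=\Phi\left[-\Delta\{v(1-v/v_0)\}^{-1/2}\right]+o(1).
\]
The same approximation holds for $F_m(\by^*;x)$.
\end{lemma}

\begin{proof}
Rounding $N$ to an integer, or replacing $\by$ by $\by^*$, changes $L=L_N(\by)$ and $v$ by $O(N^{-1})$. It therefore suffices to treat $\by$ with $N$ an integer and $N-m=Ne^{-x}+O(1)$. By passing to subsequences, assume that $x$, $v$, and $\Delta$ converge. Write $S_N=S_N(\by)$ and $C=C_N(\by)$. The coefficients in $S_N$ are $O(N^{-1})$. By \eqref{e:mom} and Lyapunov's theorem, $G=N^{1/2}(S_N-L)$ is asymptotically normal with mean zero and variance $v$.

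The generating function of $C$ has only real zeros, by an argument like that of Vatutin and Mikhailov (1982). With $(N)_y$ denoting a falling factorial,
\begin{equation}\label{e:gf}
\E\{(1+w)^C\}=\sum_{r=0}^N\binom Nrw^r\prod_i\frac{(N-r)_{y_i}}{(N)_{y_i}}.
\end{equation}
For a polynomial of degree at most $N'$, multiplying the coefficient of $w^r$ by $N'-r$ amounts to reversing the coefficients, differentiating, and reversing again. By Rolle's theorem this preserves real zeros, and the result has degree at most $N'-1$. Starting from $(1+w)^N$ and applying this operation with $N'=N,\dots,N-y_i+1$ for each $i$ gives \eqref{e:gf}, up to a constant.

Equation~\eqref{e:gf} also gives $\E(C)=Ne^{-L}$ and
\[
\E\{C(C-1)\}=N(N-1)e^{-2L}\prod_i\left\{1-\frac{y_i}{(N-y_i)(N-1)}\right\}
=N^2e^{-2L}\left\{1-\frac{1+v}N+O(N^{-2})\right\}.
\]
Therefore $\var(C)=Ne^{-2x}(v_0-v)+o(N)$.

Now condition on a value $S_N\le x$. The count $W$ in \eqref{e:embed} is obtained by retaining each of the $C$ empty wells with probability $\theta=\exp(S_N-x)$. Thus $\E\{(1+w)^W\mid S_N\}$ is the polynomial \eqref{e:gf} evaluated at $\theta w$. It has only real zeros, so $W$ is conditionally distributed as a sum of independent Bernoulli variables. Its conditional variance is $\theta^2\var(C)+\theta(1-\theta)\E(C)$, which is at least a constant times $N$ because $\theta\ge e^{-x}$. For bounded $G$, the conditional mean and variance are
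\[
N-m+N^{1/2}e^{-x}G+O(1)\qquad\text{and}\qquad Ne^{-2x}(v_0-v)+o(N).
\]
Unconditionally, $W$ is binomial with mean $N-m+O(1)$ and variance $Ne^{-2x}v_0$. By \eqref{e:llt}, the ratio
\[
\frac{\Pr(W=N-m\mid S_N)}{\Pr(W=N-m)}
\]
is uniformly bounded on $\{S_N\le x\}=\{G\le-\Delta\}$. On this event, uniformly for bounded $G$, it equals
\[
\left(\frac{v_0}{v_0-v}\right)^{1/2}\exp\left\{-\frac{G^2}{2(v_0-v)}\right\}+o(1).
\]
By \eqref{e:embed}, $F_m(\by;x)$ is the expectation of the ratio times $\one\{G\le-\Delta\}$. The leading term above, multiplied by the $N(0,v)$ density, is the normal density with mean zero and variance $v(1-v/v_0)$. The result follows.
\end{proof}

One more fact is used repeatedly. Let $\widehat p_i$ be unbiased estimators of probabilities $p_i$ that are bounded away from one. Suppose that $\sum_i\var(\widehat p_i)=O(N^{-1})$, and that $\var(\sum_ie_i\widehat p_i)=O(N^{-1})$ for uniformly bounded constants $e_i$. Let the functions $f_i$ have first and second derivatives that are uniformly bounded on compact subsets of $[0,1)$. Since $\sum_i(\widehat p_i-p_i)^2=O_p(N^{-1})$, Taylor's theorem gives
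\begin{equation}\label{e:taylor}
\max_i|\widehat p_i-p_i|=O_p(N^{-1/2}),\qquad\sum_i\{f_i(\widehat p_i)-f_i(p_i)\}=O_p(N^{-1/2}).
\end{equation}
Under (A4), the conditions hold for proportions from $N$ independent wells, whatever $n$ is. This is because the number of DVLs in a well has mean at most $\Lambda$ and second moment at most $\Lambda+\Lambda^2$.

\begin{proof}[Proof of Theorem~\ref{t:eff1}]
Drop the subscript for the sequenced level, except in $N_d$. Put $v=\sum_i(e^{\lambda_i}-1)$ and $v_0=e^\Lambda-1$. Then
\[
v_0-v\ge\sum_{i<j}\lambda_i\lambda_j\ge\epsilon\Lambda^2/2.
\]
Let $b_0^2=N_du^2(1/v-1/v_0)$ and $J_Q(t)=\sum_dM_du_d^2/\{\exp(u_dt)-1\}$. Then $b_0$ is of order $M^{1/2}$, and $\sigma^{-2}=J_Q(T)+b_0^2$.

\emph{Values of $t$ near $T$.} Fix $B$. The expansions in this part are uniform over $|t-T|\le BM^{-1/2}$. Let $N(t)=m/\pi(t)$, so that $N(t)/N_d\to1$ in probability. Given $m$, the ratios $Y_i/N(T)$ are unbiased for $1-e^{-\lambda_i}$. They satisfy the conditions for \eqref{e:taylor}, since conditioning on a positive well inflates moments by at most $1/\pi(T)$. Hence
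\[
L_{N(T)}(\bY)=\Lambda+O_p(M^{-1/2}),\qquad v_{N(T)}(\bY)=v+O_p(M^{-1/2}).
\]
Moreover, $v_N(\bY)=v+o_p(1)$ whenever $N/N(T)\to1$. Since $\partial L_N/\partial\log N=-v_N$ and $d\log N(t)/dt=-u/(e^{ut}-1)$,
\[
L_{N(t)}(\bY)-ut=L_{N(T)}(\bY)-\Lambda-u(t-T)(1-v/v_0)+o_p(M^{-1/2}).
\]
Lemma~\ref{l:normal} holds along arbitrary sequences, and therefore uniformly. As $c\to\infty$, it gives
\[
g^\pm(t)=\pm\{\zeta-b_0(t-T)\}+o_p(1),
\]
where $\zeta=O_p(1)$ does not depend on $t$. Also $\widehat L_d=\Lambda+o_p(1)$ and $\widehat v_d=v+o_p(1)$, so every weight in $B_d(t)$ equals $b_0\{1+o_p(1)\}$. Direct differentiation gives $s(t)=s(T)-J_Q(T)(t-T)+o_p(M^{1/2})$.

Put $\widetilde T=T+\sigma^2\{s(T)+b_0\zeta\}=T+O_p(M^{-1/2})$. The observed statistic in \eqref{e:P} is $\pm\sigma^{-2}(\widetilde T-t)+o_p(M^{1/2})$. The reference variable, multiplied by $\sigma$, is asymptotically standard normal. Consequently
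\begin{equation}\label{e:local}
P^\pm(t)=\Phi\{\pm(t-\widetilde T)/\sigma\}+o_p(1).
\end{equation}

\emph{Values of $t$ far from $T$.} There is a constant $\kappa>0$ such that the following hold with limiting probability arbitrarily close to one when $B$ is large. For all $t\le T-BM^{-1/2}$,
\[
M_{P,d}-M_d\pi_d(t)\ge\kappa BM^{1/2}\ \text{ at every level},\qquad g^+(t)\ge0.
\]
By monotonicity, it suffices to check these at $t=T-BM^{-1/2}$. There they follow from Chebyshev's inequality and the expansion of $g^+$.

Put $A(t)=\sum_du_d/\pi_d(t)$. On the event just described, the observed statistic in $P^+(t)$ is at least $\kappa BM^{1/2}A(t)$. Since $1/x-1/(e^x-1)\le1/2$, every weight satisfies $b^2\le N_du^2/2$. The reference variable therefore has second moment at most $J_Q(t)+b^2\le2MA(t)^2$. By Markov's inequality, $P^+(t)\le2/(\kappa B)^2\le\alpha/2$ for large $B$. The same argument bounds $P^-(t)$ for all $t\ge T+BM^{-1/2}$.

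\emph{Conclusion.} The grid has mesh $o(\sigma)$, so the two parts give
\[
T_L=\widetilde T-z_{\alpha/2}\sigma+o_p(\sigma),\qquad T_U=\widetilde T+z_{\alpha/2}\sigma+o_p(\sigma).
\]
The p-values $P^+(T)$ and $P^-(T)$ are both valid, and by \eqref{e:local} their sum tends to one. Each is therefore asymptotically uniform. Hence $(\widetilde T-T)/\sigma$ is asymptotically standard normal, and each error probability tends to $\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eff2}]
The order and the sequenced sample can equivalently be generated by drawing an unrestricted uniform order and then sequencing the first $m_d$ positive wells. Thus the sets $A_d$ are independent of the contents of the wells. By Theorem~\ref{t:beta}, the interval that would be computed if every $A_d$ were completely observed is exact. The reported interval is either that one or $(0,\infty)$, so it is exact too.

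For $q_d>0$, the number of positives in $A_d$ is $\pi_d(T)(q_dM_d-M_d^{2/3})+O_p(M^{1/2})$, while $m_d=\pi_d(T)q_dM_d+O_p(M^{1/2})$. The two intervals therefore agree with probability tending to one.

Replacing $q_dM_d$ and $(1-q_d)M_d$ by $N_d$ and $N_{0d}$ changes $\sigma^2$ by a factor $1+o(1)$, so this replacement is made from here on. As functions of $\tau_i$, both $M/J_i$ and $J_{id}/J_i$ have uniformly bounded first and second derivatives on compact subsets of $[0,\infty)$. When $q_d>0$, the second is also bounded away from zero there. Apply \eqref{e:taylor} to the pilot, whose size tends to infinity. It follows that each nonzero estimated weight is $1+o_p(1)$ times the ideal weight, that is, \eqref{e:w} at the true rates, uniformly in $i$ and $d$.

The ideal weights satisfy $w_{id}=O(N_{id}/M)$. By \eqref{e:taylor}, the ratios $X_{id}/N_{id}$ are uniformly bounded away from one with probability tending to one. Hence $a=O_p(M^{-1})$. Comparing sums with integrals and using \eqref{e:taylor} again, with the ideal weights on the right,
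\[
\var(S)=\{1+o_p(1)\}\sum_{i,d}\frac{w_{id}^2X_{id}}{u_d^2N_{id}(N_{id}-X_{id})}
=\sum_{i,d}\frac{w_{id}^2}{J_{id}}+o_p(M^{-1}),
\]
where the sums are over nonzero weights. Put $\Omega=\sum_{i\ge1}J_i^{-1}$. Then $1-\sigma^2J_0=\sigma^2/\Omega$, so the last sum equals $\sigma^4J_0+\sigma^4/\Omega=\sigma^2$. By Theorem~\ref{t:beta}, the length is $2z_{\alpha/2}\sigma\{1+o_p(1)\}$.

Finally, $a/\{\var(S)\}^{1/2}\to0$ in probability. By the Berry--Esseen theorem, the valid p-values $\Pr(S\le T)$ and $\Pr(S+a\cE>T)$ sum to $1+o_p(1)$. Each is therefore asymptotically uniform, and each error probability tends to $\alpha/2$.
\end{proof}

\end{document}
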